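\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}_d^*}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\title[Discontinuity of Straightening via Indices]{Discontinuity of Straightening for Multicorns via Fixed Point Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inou and Mukherjee proved that in even degree, the straightening map from a multicorn-like set to the multicorn is discontinuous at infinitely many parameters. We give a short proof of their theorem, which also works in odd degree. Continuity would force straightening to preserve the fixed point index along parabolic arcs. The indices of the arcs near a Misiurewicz parameter determine the multiplier of its repelling cycle, and a divisibility argument shows that straightening changes this multiplier.
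\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The small copies of the Mandelbrot set owe their existence to renormalization. Douady and Hubbard \cite{DH} showed that a polynomial-like restriction of an iterate can be \emph{straightened} to a polynomial, and that in the quadratic case this polynomial varies continuously with the parameter. With several critical orbits the situation is different. Inou and Kiwi \cite{IK} constructed straightening maps in every degree, and Inou \cite{I2} proved that they are discontinuous when critical orbits interact.

The anti-holomorphic polynomials $f_c(z)=\bar z^d+c$ lie between these two settings. Their connectedness locus $\M$ is called the \emph{multicorn}, or the \emph{Tricorn} when $d=2$. It was first studied in \cite{CHRS}, and Milnor \cite{M2} found similar sets in the space of real cubic polynomials. Each hyperbolic component of odd period, with center $c_0$, lies in a multicorn-like set $\cR(c_0)$, which carries a straightening map $\chi_{c_0}:\cR(c_0)\to\M$. Hubbard and Schleicher \cite{HS} expected this map to be discontinuous, and Inou \cite{I1} verified one case with computer assistance. Inou and Mukherjee \cite[Theorem~1.1]{IM} then proved discontinuity for every even $d$ and every $c_0$ of odd period other than $1$. Our purpose is to give a simpler proof of their theorem, in the following stronger form.

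\begin{theorem}[Discontinuity of Straightening]\label{main}
Let $d\ge2$, and let $c_0$ be the center of a hyperbolic component of odd period $k\ge 3$ of $\M$. Then $\chi_{c_0}:\cR(c_0)\to\M$ is discontinuous at infinitely many parameters.

More precisely, for every sufficiently large odd $n$, there is a parabolic arc $\cC_n\subset\cR(c_0)$ of period $nk$ such that $\chi_{c_0}$ is discontinuous at all parameters of $\cC_n$ with fixed point index greater than $1$, apart from a discrete subset of $\cC_n$.
\end{theorem}

The index exceeds $1$ on a sub-arc at each end of $\cC_n$, so each arc contributes uncountably many points of discontinuity. The arcs are explicit: either $\cC_n$ or, up to rotation, its image passes through a solution of the two equations \eqref{system} below. We are not aware of an earlier proof for odd $d$.

The proof in \cite{IM} goes through the wiggling of umbilical cords. Parabolic implosion turns a landing cord into a conjugacy of parabolic germs. This conjugacy is extended to polynomial-like restrictions, made global by a theorem of \cite{I3}, and analyzed with the decomposition theory of Ritt and Engstrom. Density of hyperbolicity for real polynomials is then used to pull a landing cord back to $\cR(c_0)$. None of these steps is needed here. In return, we do not recover the wiggling theorem \cite[Theorem~1.2]{IM}, which is of independent interest.

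Our starting point is an observation from \cite[\S 8]{IM}, which we prove again below: if straightening changes the fixed point index of a single parabolic parameter of odd period, then it is discontinuous along the ends of the arc through that parameter. In \cite{IM}, such a parameter is found by direct computation for $d=2$, $k=3$, and the general case is left open. We find these parameters near a Misiurewicz parameter whose critical orbit lands on a fixed point of the renormalization. Let $\rho$ be the multiplier of this fixed point under the second iterate. Nearby there are parabolic cycles of period $2m+1$ for the renormalization, whose return maps are almost affinely conjugate to anti-polynomials. Their indices fall below a universal constant by at most about $\rho^{-m/(d-1)}$, and this rate is attained. Hence, if indices were preserved, $\rho$ would be preserved too. But $\rho$ is an algebraic integer divisible by $d^{2k}$ before straightening, and it divides $d^4$ afterwards.

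Several other ideas are borrowed. That continuity of straightening should force multipliers to agree is the strategy of \cite{I2}, where it is carried out by parabolic implosion in two complex parameters. Rescaling return maps near a Misiurewicz parameter is classical; see \cite{DH,Mc}. The arithmetic, including the proof of transversality, follows the method of Gleason; compare \cite{E,M3}. What we add is the link between indices and multipliers in Proposition~\ref{rate}, and its combination with this arithmetic.

The paper is organized as follows. Section~\ref{sec:background} recalls the facts we use about rays and parabolic arcs, and derives a formula for the index. Section~\ref{sec:renorm} sets up straightening maps, and Section~\ref{sec:criterion} relates their continuity to the index. The new arguments are in Section~\ref{sec:tips}, on the arithmetic of our Misiurewicz parameters, and in Section~\ref{sec:rate}, on the nearby indices. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

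\section{Anti-holomorphic Dynamics, and Parabolic Arcs}\label{sec:background}

\subsection{Basic Definitions}
Fix $d\ge2$, and put $\zeta=e^{2\pi i/d}$ and $\omega=e^{2\pi i/(d+1)}$. We have $f_c(\zeta z)=f_c(z)$, and the maps of the family that are affinely conjugate to $f_c$ are the $f_{\omega^jc}$. We write $K(f_c)$ and $J(f_c)$ for the filled Julia set and the Julia set. If $f_c$ has a parabolic cycle, then this cycle attracts the critical orbit, and all other cycles are repelling.

For $c\in\M$, let $R_c(\theta)$ be the dynamical ray at angle $\theta$. It is mapped to $R_c(-d\theta)$, and it lands if $\theta$ is rational. The \emph{rational lamination} $\lambda(f_c)$ declares two rational angles equivalent if their rays land together.

\begin{theorem}[Roots and Co-Roots, {\cite[\S\S3--4]{NS}}]\label{roots}
\leavevmode
\begin{enumerate}
\item The rays landing at a periodic point of odd period $p$ have period $p$ or $2p$.
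\item Let $c_0$ be a center of odd period $k>1$, and let $B_1$ be the Fatou component containing $c_0$. Then $f_{c_0}^{\circ k}$ fixes $d+1$ points of $\partial B_1$. One of them, the \emph{root}, is the landing point of exactly two rays. These have period $2k$, and separate $B_1$ from the other components of its cycle. Each of the other points, the \emph{co-roots}, is the landing point of exactly one ray, which has period $k$.
\end{enumerate}
\end{theorem}

Let $c\in\M$, and let $\mu$ be an $f_c$-invariant Beltrami form supported on $K(f_c)$, with $\|\mu\|_\infty<1$. Integrate $\mu$ by the quasiconformal map $\varphi$ with $\varphi(0)=0$ and $\varphi(z)=z+O(1)$ at infinity. Then $\varphi\circ f_c\circ\varphi^{-1}=f_{\varphi(c)}$, and we call $\varphi(c)$ the \emph{deformation of $c$ by $\mu$}. Since $\varphi$ sends each ray to the ray with the same angle, deformations preserve the rational lamination.

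\subsection{Parabolic Arcs}
The \emph{index} of an isolated fixed point of a holomorphic map $F$ is the residue of $1/(z-F(z))$ there. It is a conformal invariant, and equals $1/(1-\kappa)$ if the multiplier $\kappa$ is different from $1$. When fixed points merge, the sum of their indices converges to the index of the limit \cite[\S12]{M1}.

We call $c$ a \emph{simple parabolic parameter} of odd period $p$ if $f_c$ has a parabolic cycle of period $p$ whose points are double fixed points of $f_c^{\circ 2p}$. Their common index is a real number, denoted by $\ind(c)$. Clearly, $\ind(\omega c)=\ind(c)$.

\begin{theorem}[Parabolic Arcs, {\cite[\S\S2--3]{HS}, \cite[Theorem~3.2]{MNS}}]\label{arcs}
Let $c$ be a simple parabolic parameter of odd period $p$.
\begin{enumerate}
\item It lies on the boundary of a hyperbolic component of period $p$. If $\ind(c)>1$, it also lies on the boundary of a hyperbolic component of period $2p$.
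\item It lies on a \emph{parabolic arc} $\{c(t):t\in\R\}$ of distinct simple parabolic parameters of period $p$. Here $c(t)$ is the deformation of $c(0)$ by a Beltrami form $\mu_t$ that is supported on the parabolic basin and is real-analytic in $t$.
\item The function $\ind(c(t))$ is real-analytic, and tends to $+\infty$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}

\subsection{A Formula for The Index}
Let $NF=F''/F'$ be the nonlinearity of $F$, and $SF=(NF)'-\frac12(NF)^2$ its Schwarzian derivative. Put
\[
I_*=1-\frac{d+1}{6(d-1)}.
\]

\begin{lemma}[Index of a Return Map]\label{formula}
Let $G$ be anti-holomorphic near $z\ne0$, with $G(z)=z$ and $|\bar\partial G(z)|=1$. Suppose that $\Phi(G(x))=\bar x^d$ near $z$, with $\Phi$ holomorphic. Assume that
\[
\nu=z\,N\Phi(z)\qquad\text{and}\qquad\sigma=z^2S\Phi(z)
\]
are small, in terms of $d$. Let $I$ be the index of $G^{\circ2}$ at $z$.
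\begin{enumerate}
\item If $z$ is a double fixed point of $G^{\circ2}$, then $I_*-I\le C(|\nu|+|\sigma|)$, where $C$ depends only on $d$.
\item If $z\Phi'(z)=d\bar z^d$, then $z$ is a double fixed point of $G^{\circ2}$, and
\[
I_*-I=\frac{d+1}{3(d-1)^2}\re\nu+O(|\nu|^2+|\sigma|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi$ with $\xi^2=\bar z\,\bar\partial G(z)/z$, so that $|\xi|=1$. In the coordinate $w$ given by $x=z(1+\xi w)$, the map $G$ becomes $w\mapsto P(\bar w)$, where $P(w)=w+O(w^2)$ is holomorphic and
\[
\Phi\big(z(1+\xi P(w))\big)=\bar z^d(1+\bar\xi w)^d.
\]
The chain rules for $N$ and $S$ give
\[
NP(0)=(d-1)\bar\xi-\xi\nu,\qquad SP(0)=-\tfrac{d^2-1}{2}\,\bar\xi^2-\xi^2\sigma.
\]
They also show that the second iterate $F(w)=P(\overline{P(\bar w)})$ satisfies $NF(0)=2\re NP(0)$ and $SF(0)=2\re SP(0)$.

If $F(w)=w+A_2w^2+A_3w^3+\cdots$ with $A_2\ne0$, its index is
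\[
\frac{A_3}{A_2^2}=1+\frac23\,\frac{SF(0)}{NF(0)^2}.
\]
So the fixed point is double exactly when the denominator below is non-zero, and then
\begin{equation}\label{index}
1-I=\frac{\re\big[\xi^2\big(\frac{d^2-1}{2}+\sigma\big)\big]}{3\big(\re\,[\xi(d-1-\nu)]\big)^2}.
\end{equation}

Let $s=\re\xi$, so that $\re\xi^2=2s^2-1\le s^2$. If $|s|\le\frac12$, the numerator is negative. If $|s|>\frac12$, the quotient is at most $\frac{d+1}{6(d-1)}+O(|\nu|+|\sigma|)$. This proves (1).

In case (2), the identity $\Phi'(z)\,\bar\partial G(z)=d\bar z^{d-1}$ gives $\xi^2=1$, and it remains to expand \eqref{index}.
\end{proof}

\section{Renormalization, and Multicorn-Like Sets}\label{sec:renorm}

This section contains the definitions of \cite{IK,I1,IM}, and standard properties of straightening. We prove those for which we have no exact reference.

Fix a center $c_0$ of odd period $k\ge3$. Put $\lambda_0=\lambda(f_{c_0})$ and $g_c=f_c^{\circ k}$. Let $\cC(c_0)$ be the set of $c\in\M$ with $\lambda(f_c)\supset\lambda_0$. For such $c$, any two $\lambda_0$-equivalent rays cut the plane into two sectors, and the angles of the rays they contain match these with the sectors of $f_{c_0}$. The \emph{fiber} of a bounded Fatou component $B$ of $f_{c_0}$ consists of the points of $K(f_c)$ that lie in the closure of every sector matched with one containing $B$. The map $f_c$ sends the fiber of $B$ onto that of $f_{c_0}(B)$. Let $B_0$ be the component containing $0$. Its fiber $K_c$ contains $0$ and is invariant under $g_c$.

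The \emph{renormalization locus} $\cR=\cR(c_0)$ is the set of $c\in\cC(c_0)$ for which $g_c$ has an anti-polynomial-like restriction of degree $d$ with filled Julia set $K_c$. By the straightening theorem \cite{DH}, \cite[Theorem~2.1]{HS}, this restriction is \emph{hybrid equivalent} to some $f_b$ with $b\in\M$. That is, the two maps are conjugate near their filled Julia sets by a quasiconformal map $h$ with $\bar\partial h=0$ almost everywhere on $K_c$. The parameter $b$ is unique up to multiplication by powers of $\omega$. The \emph{straightening map} $\chi=\chi_{c_0}$ selects one value by means of a marking. The choice will play no role.

\begin{lemma}[Disjoint Fibers]\label{disjoint}
For $c\in\cC(c_0)$, the sets $K^j=f_c^{\circ j}(K_c)$, $j\in\Z/k\Z$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Otherwise there is $0<s<k$ such that $K^j$ meets $K^{j+s}$ for all $j$. Let $x$ be the landing point of the two rays of $f_c$ with the root angles of Theorem~\ref{roots}. Then $K^1$ can meet the other sets only at $x$. Hence $K^{1-s}\cap K^1=\{x\}=K^1\cap K^{1+s}$, so $x$ is fixed by $f_c^{\circ s}$ and by $f_c^{\circ k}$. Its period is thus a proper divisor of $k$. But rays of period $2k$ land at $x$, contradicting Theorem~\ref{roots}(1).
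\end{proof}

In particular, straightening divides the period of an attracting or parabolic cycle by $k$. Taking $c=c_0$, we also see that the periodic bounded Fatou components of $f_{c_0}$ have disjoint closures. By pulling back, so do all bounded Fatou components; i.e., $c_0$ is \emph{primitive}. The following theorem therefore applies. It is stated in \cite{IK} for holomorphic polynomials, and is used here for $f_c^{\circ2}$, as in \cite[\S4]{I1} and \cite[\S5]{IM}.

\begin{theorem}[Compactness, and Onto Hyperbolicity, {\cite[Theorems~C and~D]{IK}}]\label{IK}
We have $\cR=\cC(c_0)$, and this set is compact. The image of $\chi$ contains every hyperbolic parameter of $\M$.
\end{theorem}

Next we check that $\cR$ is locally the connectedness locus of a family of anti-polynomial-like maps. The last paragraph of the proof is the usual itinerary argument; compare \cite{BFH}.

\begin{lemma}[Local Description]\label{local}
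Let $a\in\cR$. There are a neighborhood $W$ of $a$ and a Jordan domain $U$ with the following properties. For $c\in W$, let $U_c$ be the component of $g_c^{-1}(U)$ containing $0$. Then $g_c:U_c\to U$ is anti-polynomial-like of degree $d$, and depends continuously on $c$. Its filled Julia set $K_c'$ is connected if and only if $c\in\cR$, and in that case $K'_c=K_c$.
\end{lemma}

\begin{proof}
Take a renormalization $g_a:U_a\to U$ with filled Julia set $K_a$, such that $\partial U$ is smooth and avoids the critical values of $g_a$. It persists for $c$ in a neighborhood $W$ of $a$, which we shrink as needed. Since the degree is $d$, two points of $U_c$ have the same image exactly when they differ by a power of $\zeta$.

Let $\vartheta$ be the angle of period $k$ whose ray lands on $\partial B_0$ on the orbit of a chosen co-root. Let $\Theta$ be the set of iterated preimages of $\vartheta$ under multiplication by $(-d)^k$ whose rays land on $\partial B_0$. Then $\Theta+\frac1d=\Theta=(-d)^k\Theta$. Each angle in $\Theta$ is alone in its $\lambda_0$-class, so its ray lies in every sector containing $B_0$. Hence for $c\in\cR$, all limits of points of the rays $R_c(\theta)$, $\theta\in\Theta$, with potential tending to $0$ belong to $K_c$.

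We can therefore choose $r>0$ such that the parts of potential at most $r$ of the rays $R_a(\theta)$, $\theta\in\Theta$, lie in a compact subset of $U_a$. For $c\in W\cap\M$, the parts of the rays $R_c(\theta)$ with potential in $[rd^{-k},r]$ then lie in $U_c$. A connected set that meets $U_c$ and is mapped into $U$ lies in $U_c$, so by induction all parts of lower potential lie in $U_c$ too. Thus the set $X_c\subset J(f_c)$ of landing points of these rays lies in $K'_c$. Since $g_c(X_c)=X_c=\zeta X_c$, this set is completely invariant under $g_c:U_c\to U$, and so is dense in $\partial K_c'$. If $c\in\cR$, it is dense in $\partial K_c$ for the same reason. Hence $K'_c=K_c$, and this set is connected.

Conversely, let $c\in W$ with $K'_c$ connected, so that $c\in\M$. The full continua $f_c^{\circ j}(K'_c)$, $0\le j<k$, are pairwise disjoint by Lemma~\ref{disjoint}, because $K'_c$ lies close to $K_a$. Each has one ray of the orbit of $R_c(\vartheta)$ attached. So
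\[
\Omega=\C\setminus\bigcup_{j=0}^{k-1}f_c^{\circ j}\big(K'_c\cup R_c(\vartheta)\big)
\]
is a simply connected domain with $c\notin\Omega$ and $f_c^{-1}(\Omega)\subset\Omega$. The $d$ branches of $f_c^{-1}$ map $\Omega$ into itself. The branch whose image contains a given ray is determined by the arc of $(\R/\Z)\setminus(\vartheta+\frac1d\Z)$ containing its angle.

Let $\theta\ne\theta'$ be $\lambda_0$-equivalent. For every $n\ge0$, the angles $(-d)^n\theta$ and $(-d)^n\theta'$ are distinct and equivalent. So they avoid the grand orbit of $\vartheta$. They also lie in the same arc, because for $f_{c_0}$ the rays at angles $\vartheta+\frac1d\Z$ can be joined through $B_0$. Hence a single branch $\psi_n:\Omega\to\Omega$ of the inverse of $f_c^{\circ n}$ takes their rays to $R_c(\theta)$ and $R_c(\theta')$. The family $(\psi_n)$ is normal. Its limits send $\Omega\setminus K(f_c)$ into $J(f_c)$, which has no interior, so they are constant. Apply $\psi_n$ to the points of potential $1$ on the two rays; only finitely many such points occur as $n$ varies. It follows that $R_c(\theta)$ and $R_c(\theta')$ land together. Thus $c\in\cC(c_0)=\cR$.
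\end{proof}

By Lemma~\ref{local}, the next result of Douady and Hubbard applies to $\cR$. It rests only on a uniform bound for the dilatation of the straightening conjugacies, and holds equally for anti-holomorphic maps.

\begin{lemma}[Limits of Conjugacies, {\cite[Chapter~II, \S7]{DH}}]\label{limits}
Let $c_j\to a$ in $\cR$. After passing to a subsequence, $\chi(c_j)$ converges to some $b$, and there are hybrid conjugacies $h_j$ from $g_{c_j}$ to $f_{\chi(c_j)}$ that converge uniformly near $K_a$ to a quasiconformal conjugacy $h$ from $g_a$ to $f_b$. The inverses converge uniformly near $K(f_b)$.
\end{lemma}

Let $c\in\cR$. A $g_c$-invariant Beltrami form $\mu$ on $K_c$ extends to an $f_c$-invariant one: pull it back to the iterated preimages of $K_c$, and put $0$ elsewhere. The resulting deformation $c^\mu=\varphi(c)$ lies in $\cR$ by Theorem~\ref{IK}, and its renormalization is $\varphi\circ g_c\circ\varphi^{-1}$. The following consequence is the argument of \cite[Corollary~5.3]{I1}.

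\begin{corollary}[Parabolic Parameters Are Attained]\label{attained}
For every simple parabolic parameter $b$ of odd period, there are $c\in\cR$ and $j\in\Z$ with $\chi(c)=\omega^jb$.
\end{corollary}

\begin{proof}
By Theorem~\ref{arcs}(1), $b$ is a limit of hyperbolic parameters. Theorem~\ref{IK} and Lemma~\ref{limits} then give $a\in\cR$ and a quasiconformal conjugacy $h$ from $g_a$ to $f_b$. Let $\mu$ be the Beltrami form of $h$ on $K_a$, and let $c=a^\mu=\varphi(a)$. Then $h\circ\varphi^{-1}$ is a hybrid conjugacy from $g_c$ to $f_b$.
\end{proof}

\section{A Criterion for Discontinuity}\label{sec:criterion}

The idea of the following proposition is due to Inou and Mukherjee \cite[\S8]{IM}.

\begin{proposition}[Index Criterion]\label{criterion}
Let $\cC$ be a parabolic arc containing a parameter $c\in\cR$ with $\ind(c)\ne\ind(\chi(c))$. Then $\cC\subset\cR$, and $\chi$ is discontinuous at all parameters of $\cC$ with index greater than $1$, apart from a discrete subset of $\cC$.
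\end{proposition}

\begin{proof}
Write $\cC=\{c(t)\}$ as in Theorem~\ref{arcs}. The rational lamination is constant on $\cC$, so $\cC\subset\cR$. Let $h$ be a hybrid conjugacy from $g_{c(0)}$ to $f_{\chi(c(0))}$, and let $b(t)$ be the deformation of $\chi(c(0))$ by $h_*(\mu_t|_{K_{c(0)}})$. Composing $h$ with the two deforming maps gives a hybrid conjugacy from $g_{c(t)}$ to $f_{b(t)}$. Hence $\ind(\chi(c(t)))=\ind(b(t))$. By the Ahlfors--Bers theorem, $b(t)$ and its parabolic cycle are real-analytic in $t$. So the function
\[
\delta(t)=\ind(c(t))-\ind(\chi(c(t)))
\]
is real-analytic. It does not vanish identically, so its zeros are discrete.

Suppose that $\chi$ is continuous at $a=c(t)$, and that $\ind(a)>1$. We show that $\delta(t)=0$. Let $p$ be the period of $\cC$. By Theorem~\ref{arcs}(1), there are $c_j\to a$ with attracting cycles of period $2p$. These cycles converge to the parabolic cycle, which is the only non-repelling cycle of $f_a$. Each parabolic point is the limit of two of their points, with complex conjugate multipliers $\kappa_j$ and $\bar\kappa_j$. Therefore
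\[
\ind(a)=\lim_{j\to\infty}\Big(\frac1{1-\kappa_j}+\frac1{1-\bar\kappa_j}\Big).
\]

For large $j$, the map $g_{c_j}:U_{c_j}\to U$ of Lemma~\ref{local} has an attracting cycle. So its filled Julia set is connected, and $c_j\in\cR$. Hybrid conjugacies preserve attracting multipliers, and $\chi(c_j)\to\chi(a)$. Hence the same limit computes $\ind(\chi(a))$.
\end{proof}

\section{Arithmetic of Tips}\label{sec:tips}

In this section and the next, we also allow $k=1$. In that case $\cR=\M$, $g_c=f_c$ and $K_c=K(f_c)$, and Lemma~\ref{local} holds with $U$ a large disk.

\begin{definition}[Tip]
A \emph{tip} of $\cR$ is a parameter $a\in\cR$ with $g_a^{\circ2}(0)=\zeta g_a(0)\ne0$.
\end{definition}

At a tip, the point $\beta=g_a^{\circ2}(0)\neq0$ is fixed by $g_a$, since $g_a(\zeta z)=g_a(z)$. So the critical point is strictly preperiodic, and $\beta$ is repelling. Its multiplier under $g_a^{\circ 2}$ is
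\begin{equation}\label{rho}
\rho(a)=d^{2k}\prod_{j=0}^{k-1}|f_a^{\circ j}(\beta)|^{2(d-1)}>1.
\end{equation}
The tips of $\M$ are the $d+1$ non-zero solutions of $\bar a^d=(\zeta-1)a$; for $d=2$, they are $-2$ and its rotates. They all have the multiplier
\[
\rho_1=d^2|1-\zeta|^2.
\]

Let $\cO$ be the ring of all algebraic integers, which is closed under complex conjugation. We will use the number $\eta=d/(1-\zeta)=\prod_{j=2}^{d-1}(1-\zeta^j)\in\cO$.

\begin{lemma}[Multiplier and Transversality]\label{arithmetic}
Let $a$ be a tip of $\cR$.
\begin{enumerate}
\item If $k\ge3$, then $\rho(a)\ne\rho_1$.
\item The map $\Delta(c)=g_c^{\circ2}(0)-\zeta g_c(0)$ has an invertible differential at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $x_j=f_c^{\circ j}(0)$ is a polynomial in $c$ and $\bar c$ with integer coefficients. Moreover, $\Delta=x_{2k}-\zeta x_k$ is $\bar c^D$ plus terms of lower total degree, where $D=d^{2k-1}$. The equation $\Delta(a)=0$ and its conjugate show that the ring $\Z[\zeta,a,\bar a]$ is spanned over $\Z[\zeta]$ by the monomials $a^i\bar a^j$ with $i,j<D$. Hence $a\in\cO$, and the critical orbit of $f_a$ lies in $\cO$.

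(1) By \eqref{rho}, $d^{2k}$ divides $\rho(a)$ in $\cO$. On the other hand, $\rho_1\eta\bar\eta=d^4$. If the two multipliers were equal, then $d^{2k}$ would divide $d^4$.

(2) Let $\partial$ and $\bar\partial$ denote the derivatives in $c$ and $\bar c$, evaluated at $a$. We have
\[
\partial x_{j+1}=1+d\,\bar x_j^{d-1}\,\overline{\bar\partial x_j},\qquad
\bar\partial x_{j+1}=d\,\bar x_j^{d-1}\,\overline{\partial x_j}.
\]
So for $j\ge1$, we get $\partial x_j\equiv1$ and $\bar\partial x_j\equiv d\,\bar x_{j-1}^{d-1}$ modulo $d^2\cO$. Therefore
\[
\frac{\partial\Delta}{1-\zeta}\equiv1,\qquad\frac{\bar\partial\Delta}{1-\zeta}\equiv\eta s\pmod{d\,\cO},
\qquad\text{where } s=\bar x_{2k-1}^{d-1}-\zeta\bar x_{k-1}^{d-1}.
\]
If the Jacobian $|\partial\Delta|^2-|\bar\partial\Delta|^2$ vanished, we would have $\eta s\,\overline{\eta s}\equiv1$ modulo $d\,\cO$.

As $\eta$ divides $d$, this would make $\eta$ a unit. For $d\ge3$ that is impossible, since every Galois conjugate of $\eta$ has modulus at least $d/2>1$. For $d=2$, we have
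\[
s^2\equiv\bar x_{2k-1}^2-\bar x_{k-1}^2=x_{2k}-x_k=-2x_k\equiv0\pmod{2\,\cO},
\]
so $s$ is not invertible modulo $2\,\cO$, which is again a contradiction.
\end{proof}

\section{Fixed Point Indices Near a Tip}\label{sec:rate}

Fix a tip $a$ of $\cR$. We describe the relevant parabolic parameters in topological terms, so that the description survives straightening.

\begin{definition}[Tip Sequence]
Let $m$ run through an infinite set of positive integers. Let $c_m\in\cR$ be simple parabolic parameters, and let $z_m\in K_{c_m}$ be a parabolic point of period $2m+1$ for $g_{c_m}$. We call $(c_m,z_m)$ a \emph{tip sequence} at $a$ if $c_m\to a$, $z_m\to0$, and for every neighborhood $V$ of $\beta$ there is $q\ge1$ such that, for all large $m$,
\begin{equation}\label{stay}
g_{c_m}^{\circ j}(z_m)\in V\qquad\text{for }2\le j\le 2m-q.
\end{equation}
\end{definition}

\begin{proposition}[Indices Determine The Multiplier]\label{rate}
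Every tip sequence at $a$ satisfies
\[
I_*-\ind(c_m)\le\rho(a)^{-m(1+o(1))/(d-1)}.
\]
There is a tip sequence at $a$, defined for all large $m$, for which equality holds.
\end{proposition}

\subsection{Return Maps}
For $c$ near $a$, let $\beta(c)$ be the fixed point of $g_c$ near $\beta$, and let $\rho(c)>1$ be its multiplier under $g_c^{\circ2}$. Let $L_c$ be the Poincar\'e function, i.e., the entire function with
\[
L_c(0)=\beta(c),\qquad L_c'(0)=1,\qquad L_c(\rho(c)w)=g_c^{\circ2}(L_c(w)).
\]
It is real-analytic in $(c,w)$. The critical values of $L_a$ lie on the forward orbit of the critical value $a$, which avoids $0$. So all zeros of $L_a$ are simple.

Using the branch of $L_c^{-1}$ that sends $\beta(c)$ to $0$, define
\[
E_c(v)=L_c^{-1}\big(\zeta f_c^{\circ(k-1)}(v+c)\big)
\]
for $v$ near $0$. This map is holomorphic in $v$, with $E_a(0)=0$ and $E_a'(0)\ne0$. Since $L_c(E_c(\bar x^d))=\zeta g_c(x)$, we have, for $x$ near $0$ and all $m\ge1$,
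\begin{equation}\label{return}
g_c^{\circ(2m+1)}(x)=L_c\big(\rho(c)^mE_c(\bar x^d)\big).
\end{equation}

Given a zero $w_0$ of $L_a$, let $\phi_c$ be the branch of $L_c^{-1}$ near $0$ with $\phi_a(0)=w_0$. For $c$ near $a$ and large $m$, the map
\[
\Phi_{c,m}=E_c^{-1}\circ\big(\rho(c)^{-m}\phi_c\big)
\]
is defined on a fixed disk around $0$. As $c\to a$ and $m\to\infty$, we have, uniformly on a smaller disk,
\begin{equation}\label{converge}
\rho(c)^m\Phi_{c,m}'\to\phi_a'/E_a'(0),\qquad N\Phi_{c,m}\to N\phi_a,\qquad S\Phi_{c,m}\to S\phi_a.
\end{equation}
If $\Phi_{c,m}(z)=\bar z^d$, then by \eqref{return} the map $G=g_c^{\circ(2m+1)}$ fixes $z$, and $\Phi_{c,m}(G(x))=\bar x^d$ near $z$. In particular,
\begin{equation}\label{derivative}
\Phi_{c,m}'(z)\,\bar\partial G(z)=d\bar z^{d-1}.
\end{equation}

To attain the bound in Proposition~\ref{rate}, we need a zero at which $N\phi_a(0)=-L_a''(w_0)/L_a'(w_0)^2$ does not vanish.

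\begin{lemma}[A Nonlinear Branch]\label{nonlinear}
There is a zero $w_0$ of $L_a$ such that $L_a''(w_0)\ne0$, and $L_a(\rho(a)^{-j}w_0)\in K_a$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We drop $a$ from the notation. Let $Y$ be the set of $w$ with $L(\rho^{-j}w)\in K$ for all $j\ge0$. Then $0\in Y$ and $\rho Y=Y$. If $w'$ is close enough to a point of $Y$ and $L(w')\in K$, then $w'\in Y$. Indeed, the $g$-orbit of each $L(\rho^{-j}w')$ then stays close to $K$ until it enters $K$.

The iterated preimages of $0$ under $g^{\circ2}|_K$ accumulate at $\beta$. So $Y$ contains a zero $w_0$ of $L$, and $w_0\ne0$ as $\beta\ne0$. If $L''(w_0)\ne0$, we are done. Assume that $L''(w_0)=0$.

Near $w_0$, put $\tau=L^{-1}\circ g^{\circ2}\circ L$, using the branch of $L^{-1}$ that sends $\beta$ to $0$. Then $\tau$ is non-constant, $\tau(w_0)=\tau'(w_0)=0$, and
\[
L(\rho^{j+1}w)=L(\rho^j\tau(w)).
\]
For large $j$, there are $w_j\ne w_0$ with $\rho^j\tau(w_j)=w_0$ and $w_j\to w_0$. The point $L(w_j)$ is close to $0$, and $g^{\circ2}$ sends it to $L(\rho^{-j}w_0)\in K$. So $L(w_j)\in K$, and hence $w_j\in Y$. Thus $\rho^{j+1}w_j$ is a zero of $L$ in $Y$. Differentiating twice at $w_j$, and using $L''(w_0)=0$, we get
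\[
\rho^{2j+2}L''(\rho^{j+1}w_j)=\rho^jL'(w_0)\,\tau''(w_j).
\]
Since $\tau$ is not affine, $\tau''(w_j)\ne0$ for large $j$. So we may replace $w_0$ by $\rho^{j+1}w_j$.
\end{proof}

\subsection{Proof of Proposition~\ref{rate}}
We begin with the inequality. Let $(c_m,z_m)$ be a tip sequence, and put $v_m=E_{c_m}(\bar z_m^d)$, which tends to $0$. For a small fixed $r>0$, there is a neighborhood $V$ of $\beta$ that is disjoint from $L_c(\{r\le|w|\le\rho(c)r\})$ for all $c$ near $a$. By \eqref{stay} and \eqref{return}, the points $\rho(c_m)^iv_m$ with $1\le i\le m-q$ avoid this annulus, so they all have modulus less than $r$. Hence the sequence $\rho(c_m)^mv_m$ is bounded.

It suffices to treat a subsequence along which it converges. Its limit $w_0$ is a zero of $L_a$, because $L_{c_m}(\rho(c_m)^mv_m)=z_m\to0$. With this $w_0$, we have $\Phi_{c_m,m}(z_m)=\bar z_m^d$. As $z_m$ is parabolic, \eqref{derivative} and \eqref{converge} give $|z_m|^{d-1}\asymp\rho(c_m)^{-m}$. By \eqref{converge}, the quantities $\nu$ and $\sigma$ of Lemma~\ref{formula} are $O(|z_m|)$. Since $\rho(c_m)\to\rho(a)$, the inequality follows from Lemma~\ref{formula}(1).

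For the second statement, take $w_0$ from Lemma~\ref{nonlinear}. We solve
\begin{equation}\label{system}
\Phi_{c,m}(z)=\bar z^d,\qquad z\,\Phi_{c,m}'(z)=d\bar z^d.
\end{equation}
With $t=\rho(c)^{-m/(d-1)}$ and $z=tu$, these equations become
\begin{equation}\label{rescaled}
E_c(t^d\bar u^d)=t^{d-1}\phi_c(tu),\qquad u\,\phi_c'(tu)=d\,\bar u^dE_c'(t^d\bar u^d).
\end{equation}
Regard $t$ for the moment as an independent real variable. At $t=0$, the equations read
\[
E_c(0)=0,\qquad u\,\phi_c'(0)=d\,\bar u^dE_c'(0).
\]

The first is solved by $c=a$. The map $c\mapsto E_c(0)$ has an invertible differential there. Indeed, $\Delta(c)$ is the value of $x\mapsto g_c(x)-x$ at $x=\zeta g_c(0)$, and this function vanishes at $\beta(c)$. So $|\Delta(c)|=O(|\zeta g_c(0)-\beta(c)|)=O(|E_c(0)|)$, and Lemma~\ref{arithmetic}(2) applies.

For $c=a$, the second equation has $d+1\ge3$ non-zero solutions, which form a regular polygon centered at $0$. They are non-degenerate, since at each of them the $\bar u$-derivative has $d$ times the modulus of the $u$-derivative. As $N\phi_a(0)\ne0$, one of these solutions, say $u_0$, satisfies
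\[
\re\big(u_0\,N\phi_a(0)\big)>0.
\]

The implicit function theorem now gives a continuous solution $(c(t),u(t))$ of \eqref{rescaled} for $0\le t\le t_0$, starting at $(a,u_0)$. For all large $m$, the intermediate value theorem gives $t_m\in(0,t_0)$ with $t_m^{d-1}\rho(c(t_m))^m=1$, and $t_m\to0$. Then $c_m=c(t_m)$ and $z_m=t_mu(t_m)$ solve \eqref{system}.

By \eqref{derivative}, $z_m$ is an indifferent fixed point of $g_{c_m}^{\circ(2m+1)}$. By \eqref{converge}, Lemma~\ref{formula}(2) applies with
\[
\nu=t_m\big(u_0\,N\phi_a(0)+o(1)\big),\qquad\sigma=O(t_m^2).
\]
So $z_m$ is a double fixed point of the second iterate, and its index $I$ satisfies
\[
I_*-I\asymp t_m=\rho(a)^{-m(1+o(1))/(d-1)}.
\]

It remains to check that we have a tip sequence. The $g_{c_m}$-orbit of $z_m$ consists of $z_m$, $g_{c_m}(z_m)$, and points among
\[
y_j=L_{c_m}\big(\rho(c_m)^{-j}\phi_{c_m}(z_m)\big)\quad\text{and}\quad g_{c_m}(y_j),\qquad0\le j\le m.
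\]
Here $y_m=\zeta g_{c_m}(z_m)$, and $y_j$ is reached at time $2(m-j)+1$ for $j<m$. This gives \eqref{stay}. Since $\beta$ and $g_a(0)$ are non-zero, the period is exactly $2m+1$ for large $m$. Finally, $y_j$ is close to $L_a(\rho(a)^{-j}w_0)\in K_a$, uniformly in $j$. So the whole cycle lies in $U_{c_m}$, and the map $g_{c_m}:U_{c_m}\to U$ has a parabolic cycle. Its filled Julia set is therefore connected. By Lemma~\ref{local}, $c_m\in\cR$ and $z_m\in K_{c_m}$, and $I=\ind(c_m)$.
\qed

\section{Discontinuity of Straightening Maps}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k\ge3$. By Proposition~\ref{criterion}, it is enough to find, for all large $m$, a simple parabolic parameter $c_m\in\cR$ of period $(2m+1)k$ with $\ind(c_m)\ne\ind(\chi(c_m))$.

We first note that straightening respects tip sequences. Suppose that $c_m\to a$ in $\cR$, that $\chi(c_m)\to b$, and that $h_m\to h$ as in Lemma~\ref{limits}. The conjugacy $h$ fixes $0$ and preserves orientation. It also takes the deck transformations of $g_a$ to those of $f_b$, so $h(\zeta z)=\zeta h(z)$. Hence $a$ is a tip of $\cR$ if and only if $b$ is a tip of $\M$. In that case, uniform convergence of $h_m$ and $h_m^{-1}$ shows that $(c_m,z_m)$ is a tip sequence at $a$ if and only if $(\chi(c_m),h_m(z_m))$ is a tip sequence at $b$.

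By Lemma~\ref{arithmetic}(1), there are only two cases.

\smallskip
\emph{Case 1: some tip $a$ of $\cR$ has $\rho(a)<\rho_1$.}
Let $(c_m,z_m)$ be a tip sequence at $a$ with equality in Proposition~\ref{rate}. Every subsequence has a further subsequence whose straightening is a tip sequence at a tip of $\M$. So for all large $m$,
\[
I_*-\ind(\chi(c_m))\le\rho_1^{-m(1+o(1))/(d-1)}<\rho(a)^{-m(1+o(1))/(d-1)}=I_*-\ind(c_m).
\]

\smallskip
\emph{Case 2: every tip $a$ of $\cR$ has $\rho(a)>\rho_1$.}
Let $b_m$ be the parameters of a tip sequence at a tip of $\M$, with equality in Proposition~\ref{rate}. By Corollary~\ref{attained}, there are $c_m\in\cR$ with $\chi(c_m)=\omega^{j_m}b_m$, where $0\le j_m\le d$. Since $\cR$ is compact, every subsequence has a further subsequence along which $j_m$ is constant, $c_m$ converges to some $a$, and Lemma~\ref{limits} applies. Rotation by $\omega$ preserves tip sequences of $\M$. So $a$ is a tip of $\cR$, and these $c_m$ belong to a tip sequence at $a$. For large $m$ in this subsequence,
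\[
I_*-\ind(c_m)\le\rho(a)^{-m(1+o(1))/(d-1)}<\rho_1^{-m(1+o(1))/(d-1)}=I_*-\ind(\chi(c_m)).
\]
Hence $\ind(c_m)\ne\ind(\chi(c_m))$ for all large $m$.

\smallskip
In both cases, the parabolic arc $\cC_{2m+1}$ through $c_m$ has the required properties.
\end{proof}

\begin{remark}
1) We used only that $f_{\chi(c)}$ is hybrid equivalent to the renormalization of $f_c$, and that the index is invariant under rotation by $\omega$. So $\chi$ remains discontinuous at the same parameters as a map to the space of affine conjugacy classes.

2) It is conjectured in \cite[\S8]{IM} that two parabolic arcs have the same index function only if they are rotates of each other. Our argument distinguishes $\cC_n$ from its image when $n$ is large. It does not settle that conjecture, and in particular says nothing about the arcs that bound the component with center $c_0$.
\end{remark}

\end{document}
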